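# The trace defect formulas on manifolds with boundary and their range of validity

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a closed manifold, the regularized trace $C_0(A,B)$ satisfies two trace defect formulas, given by residues of operators formed from $\log B$. On a manifold with boundary these operators fall outside the Boutet de Monvel calculus. We construct an algebra that contains them, and extend the residue of Fedosov, Golse, Leichtnam and Schrohe to a trace on it. Both formulas then hold in their closed-manifold form, for arbitrary parameter-elliptic pseudodifferential realizations $B$ and all operators of normal order and class $0$. For differential $B$, the first formula holds for any normal order. Examples show that these restrictions cannot be removed, whatever definition of the residue is used.

## Introduction

Let $A$, $A'$ be classical pseudodifferential operators ($\psi$do's) on a closed manifold, and let $B$, $B_1$, $B_2$ be elliptic of positive orders $m$, $m_1$, $m_2$, with $\overline{\mathbb R}_-$ as a spectral cut. The constant term $C_0(A,B)$ in the Laurent expansion of $\operatorname{Tr}(AB^{-s})$ at $s=0$ depends on $B$ and is not a trace. By Okikiolu [O], Kontsevich and Vishik [KV] and Melrose and Nistor [MN], both defects are noncommutative residues:

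$$C_0(A,B_1)-C_0(A,B_2)=-\operatorname{res}\bigl(A(\tfrac1{m_1}\log B_1-\tfrac1{m_2}\log B_2)\bigr),\tag{0.1}$$

$$C_0([A,A'],B)=-\tfrac1m\operatorname{res}(A[A',\log B]).\tag{0.2}$$

Now let $X$ be compact of dimension $n\ge2$, with boundary $X'$. Let $A=P_++G$ and $A'$ belong to the calculus of Boutet de Monvel [B], which carries the residue of [FGLS]. Logarithms of boundary problems are not in this calculus. Already for the Dirichlet problem for $1-\Delta$, the logarithm contains a term with the singular symbol-kernel $(x_n+y_n)^{-1}e^{-\langle\xi'\rangle(x_n+y_n)}$.

For second-order Dirichlet problems, Grubb and Schrohe [GSc1], [GSc2] defined $C_0(A,B)$ and showed that the defects are local (the second one for normal order and class $0$). Grubb [G2] used the truncated resolvent $(P_1-\lambda)^{-1}_+$ of a differential operator as the auxiliary family and obtained a version of (0.1). She expressed the commutator defect as an interior residue plus the residue of an auxiliary $\psi$do on $X'$ constructed from the resolvent. The residue of $A[A',(\log P_1)_+]$ itself was left undefined; see [G2, (4.2)].

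Gaarde and Grubb [GG] then described $\log B$ for general realizations. For differential realizations of even order, Grubb [G3] found a formula for $C_0(A,B)$, with residues defined separately for each type of term. She deduced defect formulas for a change of $B$, and showed that these residues vanish on certain commutators, in particular on $[A,\log B]$ when $A$ has order and class $0$. To our knowledge, (0.2) has not been proved in the stated form, and these residues have not been shown to come from a trace on an algebra.

We prove the following. The auxiliary operators can be arbitrary parameter-elliptic realizations, differential or pseudodifferential, of even or odd and possibly different orders. Truncated resolvents of $\psi$do's are also allowed.

1. There is an algebra $\mathcal L$ containing the Boutet de Monvel operators of normal order and class $0$, of all orders. It contains every $\frac1{m_1}\log B_1-\frac1{m_2}\log B_2$ and is stable under every $[\,\cdot\,,\log B]$. The formula of [FGLS] defines a trace on $\mathcal L$, and **(0.1) and (0.2) hold for all $A,A'\in\mathcal L$** (Theorem 3.3).
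2. For differential realizations and truncated resolvents, (0.1) holds for all $A$ of class $0$, of any normal order (Theorem 4.1).
3. The restrictions are necessary (Theorem 4.2). Formula (0.2) fails if one factor is allowed to have class $1$ or normal order $1$. Formula (0.1) fails for class $1$, and it fails for normal order $1$ when nonlocal boundary conditions are allowed. No other choice of residue can repair these failures.

Section 1 introduces the algebra, and Section 2 shows that it accommodates the logarithms. The formulas are proved in Section 3, and positive normal order and class are discussed in Section 4.

The main input is the resolvent construction of [G1]. The passage from a trace coefficient to a residue by polar coordinates is the idea of [G2, Lemma 1.3]. Operator-valued symbols rescaled by dilations are used as in Schulze [Sc], and larger calculi without the transmission condition go back to Eskin [E] and Rempel and Schulze [RS]. Regularizing a trace by differentiating in a covariable is a device of Melrose [M]. What makes the present algebra work is that one tangential derivative of the symbol removes the singularity at the boundary, uniformly in the spectral parameter.

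## 1. An algebra of generalized boundary operators

All operators act in a hermitian bundle over $X$, and $X$ is imbedded in a closed manifold $\widetilde X$. We fix a collar with normal coordinate $x_n$ and use product charts there. As usual, $P_+=r^+Pe^+$, and $\mathcal J$ is the reflection in $x_n=0$. We write $\bar d\xi$ and $\bar dS$ for Lebesgue and surface measure in $\mathbb R^d$ divided by $(2\pi)^d$, and set $S^{\sigma+}=\bigcap_{\varepsilon>0}S^{\sigma+\varepsilon}_{1,0}$.

A differential operator is called *tangent* if it is generated by bundle endomorphisms and covariant derivatives along vector fields tangent to $X'$. Put $V_x=x_n\partial_{x_n}$ and $V_y=y_n\partial_{y_n}$.

Let $\mathcal K^{\gamma,\gamma'}$ be the space of smooth matrix kernels on $\mathbb R_+^2$ such that, for all $k,l,M$,

$$|V_x^kV_y^lg(x_n,y_n)|\lesssim x_n^{\gamma-\frac12}y_n^{\gamma'-\frac12}\langle x_n+y_n\rangle^{-M}.\tag{1.1}$$

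We identify kernels with operators, and define the Fréchet spaces

$$\mathcal K=\bigcap_{\gamma,\gamma'<\frac14}\mathcal K^{\gamma,\gamma'},\qquad \mathcal K_0=\bigcap_{\gamma,\gamma'<\frac14,\ \gamma+\gamma'<0}\mathcal K^{\gamma,\gamma'}.$$

The normal trace $\operatorname{tr}_ng=\int_0^\infty\operatorname{tr}g(x_n,x_n)\,dx_n$ is continuous on $\mathcal K$. The kernel $(x_n+y_n)^{-1}e^{-x_n-y_n}$ lies in $\mathcal K_0\setminus\mathcal K$.

**Lemma 1.1.** *Let $a\in S^{d+}(\mathbb R\times\mathbb R)$, uniformly in $x_n$, with $d\le 0$ an integer. The following operations are continuous.*

*$1^\circ$ $\mathcal K_0$ is an algebra under composition, and $\mathcal K$ is an ideal in it. Multiplication by $x_n$ or $y_n$ maps $\mathcal K_0$ into $\mathcal K$.*

*$2^\circ$ Composition with $a(x_n,D_n)_+$ on either side preserves $\mathcal K_0$ and $\mathcal K$. It maps $\mathcal K_0$ into $\mathcal K$ if $d\le-1$.*

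*$3^\circ$ The operators $r^+a(x_n,D_n)e^-\mathcal J$ and $\mathcal Jr^-a(x_n,D_n)e^+$ lie in $\mathcal K_0$, and in $\mathcal K$ if $d\le-1$.*

*Proof.* $1^\circ$ We have $\mathcal K^{\gamma,b}\mathcal K^{b',\gamma'}\subset\mathcal K^{\gamma,\gamma'}$ when $b+b'>0$. For factors in $\mathcal K_0$, any $b<\min(\frac14,-\gamma)$ and $b'<\min(\frac14,-\gamma')$ can be used. The sum of these two bounds is positive when $\gamma,\gamma'<\frac14$ and $\gamma+\gamma'<0$. If one factor is in $\mathcal K$, its bound becomes $\frac14$, and the sum is positive for all $\gamma,\gamma'<\frac14$. The last assertion holds because $\mathcal K_0\subset\mathcal K^{-1/4,\gamma}\cap\mathcal K^{\gamma,-1/4}$ for $\gamma<\frac14$.

$2^\circ$ Let $|\gamma|<\frac12$, and let $u(x_n)$ satisfy the one-variable version of (1.1). The Fourier transform $b$ of $e^+u$ is a symbol of order $-\gamma-\frac12$, as is seen by splitting the integral at $x_n=1/|\xi_n|$ and integrating by parts. Conversely, by the standard kernel estimates, $r^+b(D_n)\delta_0$ satisfies the one-variable version of (1.1) for every such symbol $b$.

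Writing $a(x_n,D_n)b(D_n)$ in $y$-form and putting $y_n=0$, we get $a(x_n,D_n)b(D_n)\delta_0=c(D_n)\delta_0$ with $c\in S^{(d-\gamma-1/2)+}$. Thus $a(x_n,D_n)_+$ replaces the exponent $\gamma$ by any exponent below $\min(\gamma-d,\frac12)$. Apply this with $y_n$ as a parameter, and use the transpose for compositions on the right.

$3^\circ$ The kernel of $a(x_n,D_n)$ is $k(x_n,x_n-y_n)$, where

$$|\partial_{x_n}^i(z\partial_z)^jk(x_n,z)|\lesssim|z|^{-1-\varepsilon}\langle z\rangle^{-M}.$$

The factor $|z|^{-1}$ can be omitted if $d\le-1$. The kernels in question are $k(\pm x_n,\pm(x_n+y_n))$, and the assertion follows. $\square$

For a symbol-kernel $g(x',\xi';x_n,y_n)$ we write

$$t=\langle\xi'\rangle,\qquad \hat g(x',\xi';x_n,y_n)=t^{-1}g(x',\xi';x_n/t,y_n/t).$$

This rescaling is conjugation by a unitary dilation of $L_2(\mathbb R_+)$. For real $\sigma\le0$, let $\mathcal G^\sigma$ consist of those $g$ for which

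$$t^{|\alpha|-\sigma-\varepsilon}\,(\partial_{\xi'}^\alpha\partial_{x'}^\beta g)^\wedge\ \text{ is bounded in }\begin{cases}\mathcal K_0&\text{if }\sigma=0,\ \alpha=0,\\ \mathcal K&\text{otherwise,}\end{cases}\tag{1.2}$$

for all $\alpha,\beta$ and $\varepsilon>0$. As for ordinary singular Green operators (s.g.o.s), $\operatorname{OPG}(g)$ is the $\psi$do in $x'$ with the operator-valued symbol $g$.

Let $\mathcal C(X)\subset L_2(X)$ be the space of sections $u$, smooth in the interior, with $Du=O(x_n^{-1/4-\varepsilon})$ for all tangent $D$ and all $\varepsilon>0$. An operator is *negligible* if its kernel satisfies these estimates jointly in the two variables. For compactly supported kernels in a boundary chart, this means that the symbol-kernel lies in every $\mathcal G^\sigma$.

We call $G$ a *generalized s.g.o. of order $\sigma$* if, for smooth cutoff functions $\varphi$ and $\psi$:

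- $\varphi G\psi$ is negligible when the supports have no common point on $X'$;
- $\varphi G\psi=\operatorname{OPG}(g)$ with $g\in\mathcal G^\sigma$ when both supports lie in a boundary chart.

Let $\mathcal E^\sigma$ be the Fréchet space of pairs $(P,G)$, written $P_++G$, where $G$ is such an operator and $P$ is a $\psi$do on $\widetilde X$ with symbols in $S^{\sigma+}$. We take $P=0$ if $\sigma\notin\mathbb Z$. No transmission condition is imposed. Estimates always refer to a chosen decomposition.

**Definition 1.2.** A bounded continuous family $S(\mu)\in\mathcal E^\sigma$, $\mu>0$, is *classical of order $\sigma$* if its local symbols have expansions $p\sim\sum_jp_{\sigma-j}$ and $g\sim\sum_jg_{\sigma-j}$ of the following kind. For $\xi\ne0$, $\xi'\ne0$ and $s>0$,

$$p_e(x,s\xi,s\mu)=s^ep_e(x,\xi,\mu),\qquad g_e(x',s\xi',s\mu;\tfrac{x_n}s,\tfrac{y_n}s)=s^{e+1}g_e(x',\xi',\mu;x_n,y_n).$$

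The remainders after $J$ terms satisfy the estimates for order $\sigma-J$ on $|\xi|\ge1$, resp. $|\xi'|\ge1$, uniformly in $\mu$.

A *classical operator* is a constant classical family. A classical family is *null* if each of its $\mathcal E^\sigma$-seminorms is $O(\mu^{-\eta})$ for $\mu\to\infty$, with some $\eta>0$ depending on the seminorm. It is *of type $L$*, $L\in\mathbb N$, if $\mu^{-L}S(\mu)$ is classical of order $\sigma-L$.

**Proposition 1.3.** *The operators in $\mathcal E^\sigma$ act continuously on $\mathcal C(X)$. Composition is continuous from $\mathcal E^\sigma\times\mathcal E^{\sigma'}$ to $\mathcal E^{\sigma+\sigma'}$. Adjoints, and commutators with covariant derivatives along tangent vector fields, are continuous on $\mathcal E^\sigma$.*

*Products and such commutators of classical families are classical. They are null, resp. of type $L$, if one of the families involved is so.*

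*Proof.* The product of $P_++G$ and $P'_++G'$ has $\psi$do part $PP'$, to which the usual calculus applies. Its remaining part is

$$-r^+Pe^-r^-P'e^++P_+G'+GP'_++GG'.\tag{1.3}$$

In a boundary chart, every factor in (1.3) is a $\psi$do in $x'$ with an operator-valued symbol. The rescaling turns $p(x',x_n,\xi',D_n)$ into the operator with symbol $p(x',x_n/t,\xi',t\xi_n)$. This symbol is $O(t^{\sigma+\varepsilon})$ in $S^{\sigma+\varepsilon}(\mathbb R\times\mathbb R)$, and each $\xi'$-derivative lowers both exponents by one. By Lemma 1.1 $3^\circ$, the first term in (1.3) is therefore a product of operators with symbol-kernels in $\mathcal G^\sigma$ and $\mathcal G^{\sigma'}$.

The composite of two operator-valued symbols $a,b$ is

$$\sum_{|\alpha|<J}\frac{\partial_{\xi'}^\alpha a\,D_{x'}^\alpha b}{\alpha!}+\sum_{|\alpha|=J}\frac J{\alpha!}\int_0^1(1-s)^{J-1}\!\!\iint e^{-iy'\cdot\eta'}\partial_{\xi'}^\alpha a(x',\xi'+s\eta')D_{x'}^\alpha b(x'+y',\xi')\,dy'\bar d\eta'\,ds.$$

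Rescaling with $\langle\xi'+s\eta'\rangle$ instead of $\langle\xi'\rangle$ costs a fixed power of $\langle\eta'\rangle$ in each seminorm. Integration by parts in $y'$ compensates for this, and integration by parts in $\eta'$ gives convergence in $y'$. So the remainder obeys the same estimates as the products $\partial_{\xi'}^\alpha a\,D_{x'}^\alpha b$ with $|\alpha|=J$. Whenever such a product, or a derivative of it, has negative order, one of its factors has negative order. Lemma 1.1 then places it in $\mathcal K$. This proves (1.2) for the composite. Adjoints are treated in the same way.

For classical families, insert the expansions of the factors, and Taylor expand the $\psi$do symbols at $x_n=0$. The operator $x_n^l\partial_{x_n}^lp_e(x',0,\xi',D_n,\mu)$ is homogeneous of degree $e-l$ under the joint scaling. A factor $x_n^l$, also in the Taylor remainder, becomes $t^{-l}x_n^l$ after rescaling, and for $l\ge1$ it leads to kernels in $\mathcal K$. This gives the required expansion and remainder estimates.

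For a compactly supported $u\in\mathcal C(X)$ in a boundary chart, the Fourier transform in $x'$ is rapidly decreasing in $\xi'$ and satisfies the one-variable estimates (1.1) for all $\gamma<\frac14$. These properties characterize $\mathcal C(X)$ locally, and the proof of Lemma 1.1 shows that our operators preserve them. Since the same holds for adjoints, the negligible operators form an ideal. The local results now give the global ones by insertion of cutoff functions, since the pieces away from the diagonal are smoothing or negligible.

For a tangent vector field $Y$, we have $[\nabla_Y,P_+]=[\nabla_Y,P]_+$. The operators $V_x$ and $V_y$ preserve (1.2), and $[\partial_{x_i},\operatorname{OPG}(g)]=\operatorname{OPG}(\partial_{x_i}g)$ for $i<n$. If $f$ is a scalar function, the leading term of $[f,G]$ is $(f(x',x_n)-f(x',y_n))g$. So $[f,G]$ has order $\sigma-1$, and its composite with $\partial_{x_i}$ has order $\sigma$. This proves the assertion on commutators.

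The statements on null families and type follow from bilinearity and continuity. $\square$

We define $\mathcal L$ as the space of finite sums $\sum_iD_iA_i$, acting on $\mathcal C(X)$, where the $D_i$ are tangent and the $A_i$ are classical operators of orders $\le0$. By Proposition 1.3, $\mathcal L$ is an algebra.

Recall that $P$ has *normal order $0$* if its symbol and the derivatives of it are bounded in $\xi_n$ at $x_n=0$. The homogeneous terms then satisfy

$$\partial_{x_n}^l\partial_{\xi'}^\alpha p_e(x',0,0,\pm1)=0\quad\text{for }|\alpha|+l<e.\tag{1.4}$$

**Lemma 1.4.** *$\mathcal L$ contains every polyhomogeneous s.g.o. of class $0$ and real order. It contains $P_+$ for every classical $P$ of integer order satisfying (1.4).*

*Proof.* An s.g.o. of class $0$ and order $\le0$ is classical in our sense, since its rescaled symbol-kernels are Schwartz functions. A higher order is reduced to this case by writing $G=(1-\Delta_{x'})^k(1-\Delta_{x'})^{-k}G$ in charts.

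By (1.4) and Taylor's formula, each $p_e$ with $e>0$ is a sum of terms $\xi'^\alpha(x_n\xi_n)^lq$, where $|\alpha|+l=e$ and $q$ has degree $0$. Such a term is the symbol of $D_{x'}^\alpha x_n^lD_n^l\operatorname{OP}(q)$, modulo terms of the same form with smaller $|\alpha|+l$. Since $D_{x'}^\alpha x_n^lD_n^l$ is tangent, the assertion follows by induction. $\square$

In a boundary chart, the singular Green part of $A\in\mathcal L$ has a symbol-kernel

$$g=\sum_\alpha\xi'^\alpha g^{(\alpha)},\tag{1.5}$$

a finite sum with $g^{(\alpha)}$ classical of orders $\le0$. Its homogeneous terms of negative degree therefore lie in $\mathcal K$. Since $n\ge2$, we can use the formula of [FGLS] (with the sign as in [GSc1]) unchanged:

$$\operatorname{res}A=\int_X\int_{|\xi|=1}\operatorname{tr}p_{-n}\,\bar dS\,dx+\int_{X'}\int_{|\xi'|=1}\operatorname{tr}_ng_{1-n}\,\bar dS\,dx'.\tag{1.6}$$

Here one sums over the localized operators $\varphi_iA\psi_i$, where $\{\varphi_i\}$ is a partition of unity and $\psi_i=1$ near $\operatorname{supp}\varphi_i$. Independence of the choices is shown in Theorem 3.3.

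## 2. Resolvents and logarithms

An *auxiliary operator* $B$ of integer order $m>0$ is of one of the following two kinds.

**(R)** $B=(\mathsf P+\mathsf G)_{\mathsf T}$ is a normal realization, parameter-elliptic on $\mathbb R_-$ in the sense of [G1, Def. 3.3.1]. Here $\mathsf P$ has order $m$ and satisfies the transmission condition, $\mathsf G$ has order and class $m$, and $\mathsf T$ is a normal system of trace operators. We call $B$ *differential* if $\mathsf G=0$ and $\mathsf P$, $\mathsf T$ are differential.

**(T)** $B$ stands for a classical elliptic $\psi$do $\mathsf P$ on $\widetilde X$ whose principal symbol has no eigenvalues on $\overline{\mathbb R}_-$. Functions of $B$ mean the truncations of the corresponding functions of $\mathsf P$. This includes the auxiliary families of [G2].

We assume that there is no spectrum on $\overline{\mathbb R}_-$ (cf. Remark 3.5).

We use the following result from [G1, Th. 3.3.2, 3.3.9]; see also [GG, (2.33)]. One has

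$$(B+\mu^m)^{-1}=Q(\mu)_++G(\mu),$$

where $Q(\mu)=(\mathsf P+\mu^m)^{-1}$ on $\widetilde X$ for large $\mu$, and $G(\mu)=0$ in case (T). The local symbols have expansions in terms of degrees $-m-j$, homogeneous as in Definition 1.2 for $|\xi|\ge1$, resp. $|\xi'|\ge1$. With $\kappa=\langle\xi',\mu\rangle$, the remainders after $J\ge0$ terms satisfy, uniformly for $\mu\ge0$,

$$|\partial_x^\beta\partial_\xi^\alpha q_{(J)}|\lesssim\langle\xi\rangle^{-|\alpha|-J}\langle\xi,\mu\rangle^{-m},\tag{2.1}$$

$$\|x_n^kD_{x_n}^{k'}y_n^lD_{y_n}^{l'}\partial_{x'}^\beta\partial_{\xi'}^\alpha g_{(J)}\|_{L_2(\mathbb R_+^2)}\lesssim(t^{\nu-M'}+\kappa^{\nu-M'})\kappa^{-m-\nu+M''}.\tag{2.2}$$

Here

$$M'=(k-k')_++(l-l')_++|\alpha|+J,\qquad M''=(k'-k)_++(l'-l)_+.$$

One can always take $\nu=\frac12$, and in the differential case $\nu$ is arbitrary. The pieces away from the diagonal (for $G(\mu)$, away from the diagonal of $X'$) satisfy the same estimates with vanishing homogeneous terms.

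Put $F_N(\mu)=\mu^{mN}(B+\mu^m)^{-N}$.

**Proposition 2.1.** *$F_N$ is classical of order $0$ and of type $L$ for every integer $0\le L\le mN$. The family $F_N-I$ is null.*

*Proof.* By taking products (on $\widetilde X$ in case (T)), we can assume $N=1$. By (2.1), $\mu^{m-L}Q$ is classical of order $-L$. The symbol of $\mu^mQ-I=-\mathsf PQ$ is bounded in $S^0$ and is $O(\mu^{-m})$ in $S^m$. It is therefore $O(\mu^{-\varepsilon})$ in $S^\varepsilon$ for $0\le\varepsilon\le m$.

For the singular Green part, put $\theta=t/\kappa\le1$. Let $\delta=\frac12$ if $|\alpha|+J\ge1$, and $\delta=0$ otherwise. Then (2.2) with $\nu=\frac12$ gives

$$\|x_n^kD_{x_n}^{k'}y_n^lD_{y_n}^{l'}(\partial_{x'}^\beta\partial_{\xi'}^\alpha g_{(J)})^\wedge\|\lesssim t^{-|\alpha|-J}\kappa^{-m}\theta^{-M''}(\theta^{M'}+\theta^{\frac12})\lesssim t^{-|\alpha|-J}\kappa^{-m}\theta^{\delta-M''}.$$

We apply, in each normal variable, the Sobolev inequalities

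$$|v(x_n)|\lesssim x_n^{-\frac12}(\|v\|+\|V_xv\|),\qquad |v(x_n)|\lesssim\theta^{-\frac12}\|v\|+\theta^{\frac12}\|D_nv\|.$$

Taking geometric means, we find for $0\le\gamma,\gamma'\le\frac12$ that

$$(\partial_{x'}^\beta\partial_{\xi'}^\alpha g_{(J)})^\wedge=O\bigl(t^{-|\alpha|-J}\kappa^{-m}\theta^{\delta-\gamma-\gamma'}\bigr)\quad\text{in }\mathcal K^{\gamma,\gamma'}.\tag{2.3}$$

Since $\mu^{m-L}\kappa^{-m}\le t^{-L}\theta^L$, this shows that $\mu^{m-L}G$ is classical of order $-L$ for $1\le L\le m$. For $L=0$ it gives all the required estimates with $|\alpha|+J\ge1$, with an extra factor $\theta^\eta\le(t/\mu)^\eta$ for small $\eta>0$.

It remains to estimate $\mu^mg$ in $\mathcal K_0$. By (2.3), $g\to0$ for $|\xi'|\to\infty$ when $x_n,y_n>0$ are fixed. Hence

$$g(\xi')=-\int_0^\infty(\omega\cdot\nabla_{\xi'}g)(\xi'+r\omega)\,dr,$$

where $\omega$ is a unit vector with $\omega\cdot\xi'=|\xi'|$. Here $\langle\xi'+r\omega\rangle$ is comparable to $t+r$. For $\gamma,\gamma'<\frac14$ and small $\eta\ge0$, the estimate for $\nabla_{\xi'}g$ gives

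$$(x_ny_n)^{\frac12}|\mu^mg|\lesssim\langle t(x_n+y_n)\rangle^{-M}\int_t^\infty(\tau/\mu)^\eta(\tau x_n)^\gamma(\tau y_n)^{\gamma'}\,\frac{d\tau}\tau .$$

If $\gamma+\gamma'+\eta<0$, the integral is a constant times $(t/\mu)^\eta(tx_n)^\gamma(ty_n)^{\gamma'}$. The same argument applies after $V_x$, $V_y$ and $\partial_{x'}$. Taking $\eta=0$ gives boundedness. Taking $\eta>0$ gives the null property, since (1.2) allows a factor $t^\varepsilon$. $\square$

The next lemma shows that the null property passes to the individual homogeneous terms.

**Lemma 2.2.** *Let $S(\mu)$ be a null classical family of order $\sigma$. Then each estimate of a remainder or a homogeneous term in Definition 1.2 holds with an additional factor $(|\xi|/\mu)^\eta$, resp. $(|\xi'|/\mu)^\eta$, for some $\eta>0$.*

*If $S$ is also of type $L\ge1$, then $\int_0^\infty S(\mu)\,d\mu/\mu$ converges in $\mathcal E^\sigma$ to a classical operator. Its homogeneous terms are the integrals of those of $S$.*

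*Proof.* Fix a derivative of $g$, say of order $d$, and a seminorm $\|\cdot\|$ of $\mathcal K_0$. Let $b(s,z)$ be the value of this derivative at $\xi'=s\omega$, $\mu=sz$, rescaled by $s$, where $|\omega|=1$ and $s\ge1$. Only $z\ge1$ needs consideration. Uniformly in $x'$ and $\omega$,

$$\Bigl\|b(s,z)-\sum_{j<J}s^{d-j}b_j(z)\Bigr\|\lesssim s^{d-J+\frac12},\qquad\|b(s,z)\|\lesssim s^{d+1}z^{-\eta}.$$

Suppose that $b_0,\dots,b_{j-1}$ are $O(z^{-\eta})$. Then $\|b_j(z)\|\lesssim s^{j+1}z^{-\eta}+s^{-1/2}$. Choosing $s=z^{\eta/(2j+2)}$, we see that $b_j$ also decreases like a power of $z$.

By induction, every term and every remainder is $O(s^{d+1}z^{-\eta'})$ in $\|\cdot\|$, for some $\eta'>0$. Now take a pointwise weighted geometric mean of this bound and the uniform bound of Definition 1.2. In the latter we use slightly better values of $\varepsilon,\gamma,\gamma',M$ than those desired, and we give the former a sufficiently small weight. This proves the first assertion for $g$. The proof for $p$ is the same, without normal weights.

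If $S$ is of type $L$, the estimates also hold with the factor $z^L$, and $S(\mu)=O(\mu^L)$ in $\mathcal E^\sigma$ for $\mu\to0$. Since $\min(z^L,z^{-\eta})$ is integrable with respect to $dz/z$, the expansion can be integrated termwise. The integrated terms are homogeneous in $\xi$, resp. $\xi'$. $\square$

The usual integral representation of the logarithm reads

$$\log B=-m\int_0^\infty\bigl(F_1(\mu)-1_{\{\mu>1\}}\bigr)\frac{d\mu}\mu .$$

It converges in $\mathcal E^0$ by Proposition 2.1. Moreover,

$$F_{N+1}=F_N-\tfrac1{mN}\mu\partial_\mu F_N.\tag{2.4}$$

With $\alpha_N=\sum_{1\le j<N}1/j$, it follows that

$$\int_0^\infty\bigl(F_N(\mu)-1_{\{\mu>1\}}\bigr)\frac{d\mu}\mu=-\tfrac1m(\log B+\alpha_N).\tag{2.5}$$

A finite sum $\sum D_iS_i(\mu)$ with tangent $D_i$ will be called null, or of type $L$, if all the $S_i$ are so. These properties are preserved under multiplication by $\mathcal L$ on either side, since tangent operators can be moved to the left by Proposition 1.3.

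**Corollary 2.3.** *For any auxiliary operators, $\frac1{m_1}\log B_1-\frac1{m_2}\log B_2\in\mathcal L$. Moreover, $[A,\log B]\in\mathcal L$ for $A\in\mathcal L$.*

*Proof.* The difference of the families $F_1$ for $B_1$ and $B_2$ is null and of type $1$. Next, move the tangent operators in $[A,F_N]$ to the left. Each resulting term contains a commutator with $F_N$, which equals the commutator with $F_N-I$. So $[A,F_N]$ is null and of type $mN$. Now apply Lemma 2.2 and (2.5). $\square$

## 3. The residue and the two trace defect formulas

**Lemma 3.1.** *For large $L$, the operators $K\in\mathcal E^{-L}$ are trace-class in $L_2(X)$. The trace is continuous on $\mathcal E^{-L}$ and equals the integral of the kernel over the diagonal. For $A\in\mathcal L$ and $L$ large depending on $A$, one has $\operatorname{Tr}(AK)=\operatorname{Tr}(KA)$.*

*Proof.* The first statements are standard for the $\psi$do part. By (1.2), the kernel of the singular Green part is $O((x_ny_n)^{-1/4-\varepsilon})$, together with a number of tangent derivatives that tends to infinity with $L$. The unitary change of variable $x_n=e^{-s}$ multiplies the kernel by $(x_ny_n)^{1/2}$. We obtain a kernel on a manifold with a cylindrical end which decreases exponentially together with many derivatives. Such a kernel defines a trace-class operator, with the stated trace.

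Cutting off the symbols for large $|\xi|$ and $|\xi'|$ approximates $K$ in $\mathcal E^{-L+1}$ by negligible operators. These are limits of finite sums of operators $(\,\cdot\,,v)u$ with $u,v\in\mathcal C(X)$. For such an operator both traces equal $(Au,v)$. The identity follows by continuity. $\square$

**Proposition 3.2.** *Let $S(\mu)=\sum D_iS_i(\mu)$ be of type $L$, with $D_i$ tangent of orders $\le k$. Assume that there are classical operators $A_i$ such that the $S_i-A_i$ are null, and put $A=\sum D_iA_i$. If $L$ is large depending on $k$ and $n$, then for $\mu\to\infty$*

$$\operatorname{Tr}S(\mu)=\sum_{\varrho>0}c_\varrho\mu^\varrho+\operatorname{res}A\,\log\mu+c+O(\mu^{-\eta}),\tag{3.1}$$

*with a finite sum and some $\eta>0$. If all the $A_i$ vanish, then*

$$c=\operatorname{res}\int_0^\infty S(\mu)\,\frac{d\mu}\mu.\tag{3.2}$$

*Proof.* We localize as in (1.6). In an interior chart the singular Green part is negligible, and its trace converges at the rate $O(\mu^{-\eta})$ to the corresponding trace for $A$. Every other contribution has the form $\int_{\mathbb R^d}a(\xi,\mu)\,\bar d\xi$. For the $\psi$do part, $d=n$ and $a=\int_X\operatorname{tr}p\,dx$.

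For the singular Green part, $d=n-1$, and $g$ has the form (1.5) with $|\alpha|\le k$. For fixed $\mu$, it has large negative order, because $S$ is of type $L$. We can therefore integrate by parts $k+1$ times in $\xi_1$, and use

$$a(\xi',\mu)=\frac{(-1)^{k+1}}{(k+1)!}\,\xi_1^{k+1}\int\operatorname{tr}_n\partial_{\xi_1}^{k+1}g\,dx'.\tag{3.3}$$

In every term of (3.3), at least one derivative falls on $g^{(\alpha)}$. Hence the symbol-kernels and their expansions are estimated in $\mathcal K$, uniformly in $\mu$, and $\operatorname{tr}_n$ can be applied to them.

The operation in (3.3) does not change the integral over the unit sphere of the term of degree $-d$. Indeed, a derivative of a homogeneous function of degree $1-d$ has integral zero over the sphere, so one can integrate by parts there as well.

In both cases, write $a=\sum_{e\ge-d-1}a_e+r$ for $|\xi|\ge1$, with $a_e$ homogeneous of degree $e\le k$. By Lemma 2.2, the integral of $r$ over $|\xi|\ge1$ converges at the rate $O(\mu^{-\eta})$ to the corresponding integral for $A$. So does the integral of $a$ over $|\xi|\le1$.

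Set $b_e(z)=\int_{|\omega|=1}a_e(\omega,z)\,\bar dS(\omega)$. Then $b_e(z)=O(z^L)$ for $z\to0$, and $b_e(z)=b_e(\infty)+O(z^{-\eta})$ for $z\to\infty$, where $b_e(\infty)$ is the corresponding number for $A$. Polar coordinates give

$$\int_{|\xi|\ge1}a_e\,\bar d\xi=\int_0^\mu b_e(z)\Bigl(\frac\mu z\Bigr)^{e+d}\frac{dz}z .$$

Up to $O(\mu^{-\eta})$, with a possibly smaller $\eta>0$, this equals

$$\begin{cases}\displaystyle\mu^{e+d}\int_0^\infty b_e(z)z^{-e-d}\frac{dz}z-\frac{b_e(\infty)}{e+d}&\text{if }e>-d,\\[3mm] \displaystyle b_e(\infty)\log\mu+\int_0^\infty\bigl(b_e(z)-b_e(\infty)1_{\{z>1\}}\bigr)\frac{dz}z&\text{if }e=-d,\\[3mm] \displaystyle-\frac{b_e(\infty)}{e+d}&\text{if }e<-d.\end{cases}$$

The numbers $b_{-d}(\infty)$ from all the contributions add up to (1.6). This proves (3.1).

If the $A_i$ vanish, the only constants left are the integrals $\int_0^\infty b_{-d}(z)\,dz/z$. By Lemma 2.2 they add up to the right-hand side of (3.2). $\square$

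We can now prove the main result.

**Theorem 3.3.** *Let $n\ge2$, and let $B,B_1,B_2$ be auxiliary operators of kind (R) or (T), of orders $m,m_1,m_2$.*

*$1^\circ$ Formula (1.6) defines a trace on $\mathcal L$, independent of all choices. On the Boutet de Monvel operators of normal order and class $0$ it is the residue of [FGLS].*

*$2^\circ$ For $A\in\mathcal L$ and large $N$,*

$$\operatorname{Tr}(AF_N(\mu))=\sum_{\varrho>0}c_\varrho\mu^\varrho+\operatorname{res}A\,\bigl(\log\mu-\tfrac{\alpha_N}m\bigr)+C_0(A,B)+O(\mu^{-\eta}),\tag{3.4}$$

*with a constant $C_0(A,B)$ independent of $N$.*

*$3^\circ$ The trace defect formulas (0.1) and (0.2) hold for all $A,A'\in\mathcal L$. In particular, they hold for all Boutet de Monvel operators of normal order and class $0$.*

With $\lambda=-\mu^m$, (3.4) is the usual normalization of $C_0(A,B)$ in terms of $\operatorname{Tr}(A(B-\lambda)^{-N})$; cf. [G3, (1.3), (1.5), (1.10)].

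*Proof.* By Proposition 2.1, Proposition 3.2 applies to $AF_N$, with limit $A$. This gives (3.4), with a constant that we provisionally denote $C_0^{(N)}(A,B)$. The left-hand side depends only on the operator $A$, hence so does the coefficient $\operatorname{res}A$ of $\log\mu$. Thus res is a well-defined linear functional, and (1.6) shows that it extends the residue of [FGLS].

Let $F^{(i)}$ be the family $F_{N_i}$ for $B_i$, with $N_1,N_2$ large. Then $A(F^{(1)}-F^{(2)})$ is null and of large type. By (3.2) and (2.5), the constant term in its trace expansion is

$$-\operatorname{res}\bigl(A(\tfrac1{m_1}\log B_1-\tfrac1{m_2}\log B_2)\bigr)-\bigl(\tfrac{\alpha_{N_1}}{m_1}-\tfrac{\alpha_{N_2}}{m_2}\bigr)\operatorname{res}A.$$

Comparison with (3.4) gives (0.1) for $C_0^{(N_1)}(A,B_1)-C_0^{(N_2)}(A,B_2)$. Taking $B_1=B_2$ shows that $C_0^{(N)}$ is independent of $N$. This proves $2^\circ$ and (0.1).

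Finally, Lemma 3.1 applied to $A'$ and $AF_N$ gives

$$\operatorname{Tr}([A,A']F_N)=\operatorname{Tr}(A[A',F_N]).$$

The family on the right is null and of type $mN$, by the proof of Corollary 2.3. Its expansion therefore has no logarithmic term, and (3.4) shows that $\operatorname{res}[A,A']=0$. By (3.2) and (2.5), its constant term is

$$\operatorname{res}\int_0^\infty A[A',F_N]\,\frac{d\mu}\mu=-\tfrac1m\operatorname{res}(A[A',\log B]).$$

This proves $1^\circ$ and (0.2). $\square$

In case (T), (0.2) shows that the two terms in [G2, (0.6)] add up to $-\frac1m\operatorname{res}(A[A',(\log P_1)_+])$. The first statement below extends [G3, (1.26)], and the second is the analogue of the residue index formula on closed manifolds (cf. [MN]).

**Corollary 3.4.** *One has $\operatorname{res}[A,\log B]=0$ for every $A\in\mathcal L$. If $A=P_++G$ is an elliptic Boutet de Monvel operator of order and class $0$, with parametrix $A'$, then*

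$$\operatorname{ind}A=-\tfrac1m\operatorname{res}(A[A',\log B]).$$

*Proof.* For the first statement, apply (0.2) to the pair $I,A$. For the second, $[A,A']$ is smoothing and has trace $\operatorname{ind}A$. Moreover, $C_0(K,B)=\operatorname{Tr}K$ for negligible $K$, since $F_N-I$ is null. $\square$

**Remark 3.5.** Eigenvalues on $\overline{\mathbb R}_-$ do no harm. There are only finitely many. The corresponding spectral projection $\Pi$ has order $-m$ and class $0$, and it is smoothing since $\Pi=\Pi^k$ for all $k$. Replacing $B$ by $B+c\Pi$ with $c$ large changes $\operatorname{Tr}(AF_N)$ by $O(\mu^{-m})$. So the formulas hold with any definition of $\log B$ on the range of $\Pi$.

## 4. Positive normal order and positive class

For differential auxiliary problems, the first formula extends beyond $\mathcal L$.

**Theorem 4.1.** *Let each of $B_1,B_2$ be a differential realization or of kind (T). Then (3.4) and (0.1) hold for every Boutet de Monvel operator $A=P_++G$ with $G$ of class $0$, whatever the normal order of $P$. The residue in (0.1) is given by (1.6), where the integrals converge.*

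*Proof.* In a boundary chart, subtract from each $p_e$, $e>0$, the polynomial

$$\sum_{|\alpha|\le e}\tfrac1{\alpha!}\partial_{\xi'}^\alpha p_e(x,0,1)\,\xi'^\alpha\xi_n^{e-|\alpha|}.$$

By the transmission condition, the difference satisfies (1.4) for both signs. Hence $A=D+A_0$, with $A_0\in\mathcal L$ and $D$ a differential operator, say of order $k$. It suffices to consider $D$.

The treatment of the $\psi$do part in Proposition 3.2 did not use tangency, so it applies to $DF_N$. In case (T) there is no other part.

In the differential case, the singular Green part of $DF_N$ is $\mu^{mN}$ times an s.g.o. of order $k-mN$, class $0$ and regularity $+\infty$, by the composition rules of [G1, Sect. 2.7]. That is, the latter satisfies (2.2) with the right-hand side $\kappa^{k-mN-M'+M''}$. As in (2.3), the symbol-kernel $g$ of the singular Green part of $DF_N$ then satisfies

$$(\partial_{x'}^\beta\partial_{\xi'}^\alpha g_{(J)})^\wedge=O\bigl((\mu/\kappa)^{mN}t^{k-|\alpha|-J}\theta^{|\alpha|+J-k-\gamma-\gamma'}\bigr)\quad\text{in }\mathcal K^{\gamma,\gamma'},\quad0\le\gamma,\gamma'\le\tfrac12 .$$

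Consequently $\partial_{\xi_1}^{k+1}g$ is classical of order $-1$, null and of type $mN$. Also, for $|\xi'|=1$, the term $g_{1-n}$ is $O(\min(\mu^{mN},\mu^{-1/2}))$ in $\mathcal K$.

These are the properties of $g$ used in Proposition 3.2, so (3.1) holds for $DF_N$ and $D(F^{(1)}-F^{(2)})$. For $x_n,y_n>0$, $D$ can be applied to the symbol-kernels under the integral sign in $\mu$. So (3.2) holds for $D(F^{(1)}-F^{(2)})$, with a convergent normal trace in (1.6). We conclude as in Theorem 3.3. $\square$

We now show that the remaining hypotheses are needed. For positive class, it was noted in [GSc1, Remark 1.2] that the coefficient of the logarithm in the trace expansion need not be the residue (see also [GSc2, Sect. 2]). A scaling argument turns discrepancies of this kind into obstructions to the defect formulas.

Suppose that (3.4) holds with some number $r(A,B)$ in place of $\operatorname{res}A$; we use this expansion to define $C_0(A,B)$. The family belonging to $cB$, $c>0$, is $F_N(c^{-1/m}\mu)$. Hence

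$$C_0(A,cB)=C_0(A,B)-\tfrac1m\,r(A,B)\log c.\tag{4.1}$$

On the other hand, $\log B_1-\log B_2$ and $[A',\log B]$ are unchanged when all the auxiliary operators are multiplied by $c$.

**Theorem 4.2.** *Let $X=(\mathbb R/2\pi\mathbb Z)^{n-1}\times[0,1]$, $n\ge2$. There are examples of each of the following kinds, with realizations of $1-\Delta$ as auxiliary operators, in which the left-hand side of the indicated formula changes when these realizations are multiplied by $c\neq1$:*

*(a) formula (0.1), with $A$ of class $1$ and differential $B_1,B_2$;*

*(b) formula (0.1), with $A=\partial_{x_n}$ and one nonlocal boundary condition;*

*(c) formula (0.2), with $A$ an s.g.o. of class $0$, $A'=\partial_{x_n}$ and differential $B$;*

*(d) formula (0.2), with s.g.o.s $A$ of class $1$ and $A'$ of class $0$, and differential $B$.*

*Hence no functional in place of* res *can make the formulas valid in these cases.*

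*Proof.* By (4.1), it suffices to arrange $r(A,B_1)\ne r(A,B_2)$, resp. $r([A,A'],B)\ne0$. We define operators on each Fourier mode $\xi'\in\mathbb Z^{n-1}$. Put

$$t=\langle\xi'\rangle,\qquad\kappa=(t^2+\mu^2)^{\frac12},\qquad u(x_n)=e^{-tx_n},$$

and let $(\cdot,\cdot)$ be the scalar product on $[0,1]$. Let $B_D$ be the Dirichlet realization and $F^D_N$ its family.

We use the following elementary fact. If $h$ is a symbol of order $-2$ on $[0,\infty[$, then comparison with the integral and dominated convergence give

$$\sum_{\xi'}t^{1-n}h(t/\mu)=h(0)\,|S^{n-2}|\log\mu+\text{const}+o(1).\tag{4.2}$$

In (a) and (b) we compute with $N=1$. The explicit error terms keep their bounds under powers of $\mu\partial_\mu$. So (2.4) gives the expansions for all $N$, with the same coefficient of $\log\mu$.

(a) Let $Af=t^{1-n}f(0)u$. Then $AF_N^D=0$. For the Neumann realization, solving the ordinary differential equation gives $(F_1u)(0)=1-t/\kappa+O(e^{-\kappa})$. Thus

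$$\operatorname{Tr}(AF_1)=\sum_{\xi'}t^{1-n}(1-t/\kappa)+o(1).$$

By (4.2), the two values of $r$ are $0$ and $|S^{n-2}|$.

(b) Let $B_2=B_D$, and let $B_1$ have the boundary conditions $f(1)=0$, $f(0)=t^{1-n}(f,u)$. The nonlocal term is a trace operator of negative order and class $0$, so $B_1$ is of kind (R). With $w(x_n)=\sinh(\kappa(1-x_n))/\sinh\kappa$, its family satisfies

$$(F_1-F_1^D)f=\frac{t^{1-n}(f,F_1^Du)}{1-t^{1-n}(w,u)}\,w,\qquad F_1^Du=u-w-e^{-t}w(1-\cdot\,).$$

The denominator is positive for all $\mu\ge0$, and equals $1+O(t^{1-n}/\kappa)$. Moreover,

$$(w',u)=-1+\frac t{t+\kappa}+O(e^{-\kappa/2}),\qquad(w',w)=-\tfrac12,\qquad(w',w(1-\cdot\,))=O(e^{-\kappa/2}).$$

It follows that

$$\operatorname{Tr}\bigl(\partial_{x_n}(F_1-F_1^D)\bigr)=-\sum_{\xi'}t^{1-n}\frac{\kappa-t}{2(\kappa+t)}+O(\mu^{-1}).$$

Theorem 4.1 gives the expansion for $B_D$, with $r=0$. By (4.2), the expansion for $B_1$ has $r=-\frac12|S^{n-2}|$.

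(c) Let $G_0f=2t^{2-n}(f,u)u$. This is an s.g.o. of class $0$ with $\operatorname{res}G_0=|S^{n-2}|$. Take $Af=t^{1-n}(f,u)u$. An integration by parts shows that $[A,\partial_{x_n}]f=G_0f$ when $f(0)=f(1)=0$. Thus $[A,\partial_{x_n}]F_N^D=G_0F_N^D$, and (3.4) gives $r=|S^{n-2}|$.

(d) Take $A$ as in (a), and $A'f=t(f,u)u$. Then $AF_N^D=0$ and $AA'=\frac12G_0$. Thus $[A,A']F_N^D=\frac12G_0F_N^D$, and $r=\frac12|S^{n-2}|$. $\square$

## References

[B] L. Boutet de Monvel, *Boundary problems for pseudo-differential operators*, Acta Math. 126 (1971), 11–51.

[E] G. I. Eskin, *Boundary Value Problems for Elliptic Pseudodifferential Equations*, Amer. Math. Soc., 1981.

[FGLS] B. V. Fedosov, F. Golse, E. Leichtnam and E. Schrohe, *The noncommutative residue for manifolds with boundary*, J. Funct. Anal. 142 (1996), 1–31.

[GG] A. Gaarde and G. Grubb, *Logarithms and sectorial projections for elliptic boundary problems*, Math. Scand. 103 (2008), 243–277.

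[G1] G. Grubb, *Functional Calculus of Pseudodifferential Boundary Problems*, 2nd ed., Birkhäuser, 1996.

[G2] G. Grubb, *On the logarithm component in trace defect formulas*, Comm. Partial Differential Equations 30 (2005); arXiv:math/0411483.

[G3] G. Grubb, *The local and global parts of the basic zeta coefficient for operators on manifolds with boundary*, Math. Ann. 341 (2008); arXiv:math/0611854.

[GSc1] G. Grubb and E. Schrohe, *Trace expansions and the noncommutative residue for manifolds with boundary*, J. Reine Angew. Math. 536 (2001), 167–207.

[GSc2] G. Grubb and E. Schrohe, *Traces and quasi-traces on the Boutet de Monvel algebra*, Ann. Inst. Fourier 54 (2004), 1641–1696.

[KV] M. Kontsevich and S. Vishik, *Geometry of determinants of elliptic operators*, in: Functional Analysis on the Eve of the 21st Century, Vol. 1, Birkhäuser, 1995, 173–197.

[M] R. B. Melrose, *The eta invariant and families of pseudodifferential operators*, Math. Res. Lett. 2 (1995), 541–561.

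[MN] R. B. Melrose and V. Nistor, *Homology of pseudodifferential operators I. Manifolds with boundary*, arXiv:funct-an/9606005.

[O] K. Okikiolu, *The multiplicative anomaly for determinants of elliptic operators*, Duke Math. J. 79 (1995), 723–750.

[RS] S. Rempel and B.-W. Schulze, *Parametrices and boundary symbolic calculus for elliptic boundary problems without the transmission property*, Math. Nachr. 105 (1982), 45–149.

[Sc] B.-W. Schulze, *Pseudo-Differential Operators on Manifolds with Singularities*, North-Holland, 1991.
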